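\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the threshold for randomly supported $t$-wise independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many random permutations of $[n]$ are needed to support an exactly $t$-wise independent distribution. For every fixed $t$ there is a sharp threshold at $2n^{2t}/t!$, which is twice the number of linear constraints. For random strings in $[q]^n$, the setting of Austrin and H{\aa}stad, we obtain a sharp threshold at $2(q-1)^tn^t/t!$. Both results follow from an asymptotic version of Wendel's theorem on random convex hulls, in which central symmetry is replaced by transitivity and concentration of quadratic forms.
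\end{abstract}
\maketitle

\section{Introduction}

A distribution on the symmetric group $S_n$ is \emph{$t$-wise independent} if it maps every tuple of $t$ distinct elements of $[n]$ to a uniformly random such tuple. Similarly, a distribution on $[q]^n$ is $t$-wise independent if its restriction to every $t$ coordinates is uniform. Such distributions with a small support are basic tools in derandomization and in design theory. Linear codes provide good examples for strings. Permutations are harder: when $t\ge4$ and $n$ is large, the only $t$-transitive subgroups are $A_n$ and $S_n$. Kuperberg, Lovett and Peled~\cite{KLP} used a local limit theorem to prove that there are sets of $n^{O(t)}$ permutations on which the uniform distribution is $t$-wise independent.

If unequal weights are allowed, one can choose the support at random and look for the weights by linear programming. This leads to the following question.

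\begin{center}
\emph{How large must a random set be in order to support\\ a $t$-wise independent distribution?}
\end{center}

Throughout, $t$ and $q$ are fixed and $n\to\infty$. For strings, Austrin and H{\aa}stad~\cite{AH} showed that $\Omega(n^t)$ random points are necessary and that $O(n^t\log n)$ suffice, and they removed the logarithm for $t\le2$. Hayakawa, Lyons and Oberhauser~\cite{HLO,HOL} used hypercontractivity to obtain bounds that are linear in the number of constraints for polynomials of any fixed degree on product spaces. These results leave a constant-factor gap. For permutations, Alon and Lovett~\cite{AL} proved that $n^{O(t)}$ random elements suffice, and as far as we know the order of magnitude had not been determined.

In both settings, $t$-wise independence amounts to $D$ homogeneous linear constraints on the weights, where $D\sim n^{2t}/t!$ for permutations and $D\sim(q-1)^tn^t/t!$ for strings. The question is therefore when the convex hull of $N$ independent random vectors in $\R^D$ contains the origin. For centrally symmetric distributions in general position, Wendel's formula~\cite{Wendel} gives a sharp threshold at $N=2D$. F\"uredi~\cite{Furedi} proved the same for the vertices of the cube, which is the case $t=1$, $q=2$. Wagner and Welzl~\cite{WW} showed that no absolutely continuous distribution does better than a symmetric one. However, an asymmetric distribution can do much worse: the vertices of a regular simplex require about $D\log D$ samples. Permutations are very far from symmetric in this sense. For instance, the mean-zero function $1/n-\mathbf 1_{\pi(1)=1}$ is negative with probability only $1/n$. Our first theorem shows that the threshold is nevertheless the symmetric one.

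\begin{maintheorem}\label{thm:perm}
Fix $t\ge1$ and $\varepsilon>0$, and let $S$ consist of $N$ independent uniform permutations of $[n]$. Then, as $n\to\infty$,
\[
\P(S\text{ supports a $t$-wise independent distribution})\to
\begin{cases}
1& N\ge(2+\varepsilon)\,n^{2t}/t!,\\
0& N\le(2-\varepsilon)\,n^{2t}/t!.
\end{cases}
\]
\end{maintheorem}

Our second theorem closes the gap in the problem of Austrin and H{\aa}stad.

\begin{maintheorem}\label{thm:strings}
Fix $t\ge1$, $q\ge2$ and $\varepsilon>0$, and let $S$ consist of $N$ independent uniform elements of $[q]^n$. Then, as $n\to\infty$,
\[
\P(S\text{ supports a $t$-wise independent distribution})\to
\begin{cases}
1& N\ge(2+\varepsilon)(q-1)^t\binom nt,\\
0& N\le(2-\varepsilon)(q-1)^t\binom nt.
\end{cases}
\]
\end{maintheorem}

Both are special cases of Theorem~\ref{thm:general}. Its proof studies the minimizer $\theta$ of a single convex function built from the sample. Above the threshold, the first-order conditions at $\theta$ supply the weights. Below the threshold, $\theta$ separates the sample from the origin. The number $2$ comes from a dimension count: the leverages of the sample points add up to $D$, and the transition occurs when the average leverage is $1/2$. We compute the leverages by the leave-one-out method, in the form developed by El Karoui~\cite{EK}. A related transition, for logistic regression with Gaussian covariates, was found by Cand\`es and Sur~\cite{CS}.

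Universality theorems for random convex programs usually assume independent coordinates~\cite{OT}, or approximately Gaussian projections in all relevant directions~\cite{MS}. Our vectors have strongly dependent coordinates and many non-Gaussian directions, and this creates two difficulties.

First, we must show that the particular direction $\theta$ is Gaussian. We let points enter the sample gradually, so that $\theta$ becomes a Lipschitz function of independent exponential variables. We then bound the cumulants of its projections using only the Poincar\'e inequality and transitivity.

Second, we need \emph{exact} independence, so every single weight has to be non-negative. The usual small-ball estimates do not hold uniformly on $S_n$. Instead, the cumulant bounds turn out to be self-improving, and they give moment estimates strong enough to control all the weights at once.

\subsection{Approximation resistance of random predicates}
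A predicate $P:[q]^n\to\{0,1\}$ is \emph{approximation resistant} if it is NP-hard to approximate the associated constraint satisfaction problem better than a random assignment does. Austrin and Mossel~\cite{AM} proved that, assuming the Unique Games Conjecture, this holds whenever $P^{-1}(1)$ supports a pairwise independent distribution. This was the motivation in~\cite{AH}, where the next statement was obtained with a large constant in front of $n^2$. It follows from the case $t=2$ of Theorem~\ref{thm:strings}, which also shows that this criterion cannot give a smaller constant.

\begin{theorem}
Assume the Unique Games Conjecture and fix $q\ge2$ and $\varepsilon>0$. A random predicate on $[q]^n$ with $\lceil(1+\varepsilon)(q-1)^2n^2\rceil$ satisfying assignments is approximation resistant with probability tending to $1$.
\end{theorem}

Section~\ref{sec:prel} collects the probabilistic tools and places both problems in a common framework. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some open problems.

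\section{Preliminaries}\label{sec:prel}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\HS}$ for the Euclidean norm of a matrix or tensor, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Also, $z_\pm=\max(\pm z,0)$. All asymptotics are as $D\to\infty$. An event holds \emph{a.a.s.} if its probability is $1-o(1)$, and \emph{with overwhelming probability} (w.o.p.) if its probability is $1-D^{-\omega(1)}$.

\subsection{Concentration inequalities}
We use the matrix Chernoff inequalities~\cite[Theorem 1.1]{Tropp}.

\begin{fact}\label{fct:chernoff}
Let $M$ be a sum of independent positive semidefinite matrices of order at most $D$, each of norm at most $R$. If $m_-I\preceq\E M\preceq m_+I$ and $s\ge m_+$, then
\[
\P(\lambda_{\min}(M)\le m_-/2)\le De^{-m_-/(8R)},\qquad
\P(\|M\|\ge s)\le D(em_+/s)^{s/R}.
\]
\end{fact}

The next inequality is due to Aida and Stroock; see~\cite[Theorem 3.3]{Ledoux}.

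\begin{fact}\label{fct:AS}
Let $\Pi$ be a finite reversible Markov chain with spectral gap $\lambda$. Suppose that $\sum_y\Pi(x,y)(Q(y)-Q(x))^2\le b^2$ for all $x$. Then, under the stationary distribution,
$\P(|Q-\E Q|\ge r)\le6\exp(-r\sqrt\lambda/(2b))$.
\end{fact}

\subsection{Transitive frames}
Throughout, $\x$ denotes a uniform element of a finite set $\Omega$, independent of everything else.

\begin{definition}
A family $(u_x)_{x\in\Omega}$ of unit vectors in $\R^D$ is a \emph{transitive frame} if
\[
\E u_\x=0,\qquad \E u_\x u_\x^T=I/D,
\]
and some group acts transitively on $\Omega$ and orthogonally on $\R^D$ so that $u_{hx}=hu_x$ for all its elements $h$.

A sequence of transitive frames with $D\to\infty$ is \emph{spread} if there is a constant $0<\delta\le1$ such that, uniformly over all matrices $0\preceq B\preceq I$,
\begin{equation}\label{eq:spread}
|\ip{u_\x}{Bu_\x}-\tr B/D|\le D^{-\delta}\quad\text{w.o.p.}
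\end{equation}
\end{definition}

Taking $B$ of rank one, we see that for every $v\in\R^D$,
\begin{equation}\label{eq:linear}
\ip{u_\x}{v}^2\le2D^{-\delta}|v|^2\quad\text{w.o.p.}
\end{equation}
The choice $v=u_y$ shows that $|\Omega|=D^{\omega(1)}$. In particular, $O(D)$ independent samples from $\Omega$ are distinct w.o.p.

Let $\Omega$ be $S_n$ or $[q]^n$. Consider the span of the functions that depend on at most $t$ of the values $x(1),\dots,x(n)$, and let $V$ be its subspace of mean-zero functions. Choose an orthonormal basis $f_1,\dots,f_D$ of $V$ with respect to the uniform distribution, and put
\[
u_x=D^{-1/2}(f_1(x),\dots,f_D(x)).
\]
The space $V$ is invariant under translations of $S_n$, respectively $\mathbb Z_q^n$, so this is a transitive frame. A distribution is $t$-wise independent exactly when it gives mean zero to every function in $V$. Hence $S\subseteq\Omega$ supports such a distribution if and only if $0\in\conv\{u_x:x\in S\}$.

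\begin{claim}\label{clm:examples}
Both of these frames are spread. Moreover, $D\sim n^{2t}/t!$ for permutations and $D\sim(q-1)^t\binom nt$ for strings.
\end{claim}

\begin{proof}
In each case we find a symmetric Markov chain $\Pi$ on $\Omega$, with spectral gap at least $1/n$, such that for every $x$ and every $|v|\le1$,
\begin{equation}\label{eq:chain}
\sum_y\Pi(x,y)\left(\ip v{u_y-u_x}^2+|u_y-u_x|^4\right)=O(n^{-2}).
\end{equation}
This suffices. Indeed, $Q(x)=\ip{u_x}{Bu_x}$ has mean $\tr B/D$, and
\[
|Q(y)-Q(x)|\le2|\ip{Bu_x}{u_y-u_x}|+|u_y-u_x|^2.
\]
By Fact~\ref{fct:AS}, $|Q-\E Q|\le n^{-1/4}$ with probability $1-e^{-\Omega(n^{1/4})}$. Since $D$ is polynomial in $n$, this gives \eqref{eq:spread}.

For strings, the orthogonal decomposition by sets of coordinates gives
\[
D\ip{u_x}{u_y}=\sum_{J\subseteq[n],\,1\le|J|\le t}\ \prod_{i\in J}\left(q\mathbf 1_{x(i)=y(i)}-1\right),
\]
and the case $x=y$ gives the value of $D$. Let $\Pi$ resample a uniform coordinate. Its gap is $1/n$. Suppose that $y$ and $y'$ differ from $x$ only in coordinates $i$ and $j$ respectively. Only the sets $J\supseteq\{i,j\}$ contribute to $\ip{u_y-u_x}{u_{y'}-u_x}$, so this product is $O(1/n)$ if $i=j$ and $O(1/n^2)$ otherwise. The Gram matrix of these differences therefore has norm $O(1/n)$, and \eqref{eq:chain} follows.

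For permutations, $V$ is the sum of the isotypic components indexed by the partitions $\lambda=(n-|\nu|,\nu)$ with $1\le|\nu|\le t$; see~\cite{EFP}. Thus
\[
D\ip{u_x}{u_{x\pi}}=\sum_\lambda d_\lambda\chi_\lambda(\pi),
\]
where $d_\lambda$ and $\chi_\lambda$ are the dimension and the character. The hook length formula gives $d_\lambda\sim d_\nu n^{|\nu|}/|\nu|!$. Since $\sum_{|\nu|=t}d_\nu^2=t!$, we obtain $D\sim n^{2t}/t!$.

Let $c_i$ be the number of $i$-cycles of $\pi$, and assign it the degree $i$. For large $n$, the character $\chi_\lambda$ is a polynomial of degree $|\nu|$ in the $c_i$ that depends only on $\nu$~\cite{GG}. Hence $\varphi(\pi):=\ip{u_x}{u_{x\pi}}$ is a polynomial of degree at most $t$ in the $c_i$, with coefficients $O(n^{-t})$. For a transposition $\tau$ we get
\[
|u_{x\tau}-u_x|^2=2(\varphi(\mathrm{id})-\varphi(\tau))=O(1/n).
\]
For disjoint transpositions $\tau,\tau'$ we get
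\[
\ip{u_{x\tau}-u_x}{u_{x\tau'}-u_x}=\varphi(\mathrm{id})-2\varphi(\tau)+\varphi(\tau\tau')=O(1/n^2).
\]
Indeed, the monomials involving $c_2$ are $O(n^{t-2})$ here, and so are the second differences of the powers of $c_1$. Each transposition meets $O(n)$ others, so the Gram matrix of the $\binom n2$ differences has norm $O(1)$. This proves \eqref{eq:chain} for the random transposition walk, whose gap is $2/(n-1)$~\cite{DS}.
\end{proof}

\subsection{Cumulants and the Poincar\'e inequality}
Let $\gamma$ be a finite vector of independent exponential variables of mean $1$. It satisfies the Poincar\'e inequality $\var f(\gamma)\le4\E|\nabla f|^2$~\cite{BL}.

We need a vector-valued $L^p$ version. For $f\ge0$, applying the inequality to $f^{p/2}$ and using H\"older's inequality gives $\|f\|_p^2\le\|f\|_{p/2}^2+p^2\|\,|\nabla f|\,\|_p^2$. Take $f=|F|$, where $F(\gamma)$ is a centered Lipschitz function with values in a Euclidean space. Starting from the coordinatewise inequality for $p=2$, induction gives
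\begin{equation}\label{eq:poincare}
\big\|\,|F|\,\big\|_p\le C_p\big\|\,\|\nabla F\|_{\HS}\big\|_p\qquad(p=2,4,8,\dots).
\end{equation}

Iterating such inequalities to bound polynomials is a known technique; see~\cite{AW,KS}. We combine it with the spread condition to bound cumulants.

\begin{lemma}\label{lem:cumulants}
Let $(u_x)$ be spread. Let $\theta(\gamma)\in\R^D$ be bounded, Lipschitz and centered, and put $\Lambda=\|\nabla\theta\|$. For every fixed $m\ge3$ there are constants $C$ and $p$ such that, for large $D$, the $m$-th cumulants satisfy
\[
\Big|\frac1{|\Omega|}\sum_{x\in\Omega}\kappa_m(\ip\theta{u_x})\Big|\le C\left(D^{-\delta/12}\|\Lambda\|_p\right)^m.
\]
\end{lemma}

\begin{proof}
Define the Appell polynomials $A_j(y)$, with values in the symmetric $j$-tensors, by
\[
\frac{e^{\ip vy}}{\E e^{\ip v\theta}}=\sum_{j\ge0}\frac{\ip{A_j(y)}{v^{\otimes j}}}{j!}.
\]
Then $A_0=1$, and $\E A_j(\theta)=0$ for $j\ge1$. Differentiating $\log\E e^{\ip v\theta}$ in $v$ shows that the $m$-th cumulant tensor of $\theta$ is $\E[\theta\otimes A_{m-1}(\theta)]$.

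Let $T$ be a tensor that is symmetric in its first $j$ indices, and let $TA_j$ denote the contraction over these indices. We claim that for $p=2,4,8,\dots$,
\begin{equation}\label{eq:appell}
\big\|\,\|TA_j(\theta)\|_{\HS}\big\|_p\le C_{j,p}\,\|\Lambda\|_{2^jp}^{\,j}\,\|T\|_{\HS}.
\end{equation}
This is trivial for $j=0$. For $j\ge1$, the derivative of $TA_j(y)$ in $y$ is $j\,TA_{j-1}(y)$, where one more index of $T$ is left free. The derivative of $TA_j(\theta)$ in $\gamma$ therefore has Hilbert--Schmidt norm at most $j\Lambda\|TA_{j-1}(\theta)\|_{\HS}$. Now \eqref{eq:appell} follows by induction from \eqref{eq:poincare} and the Cauchy--Schwarz inequality.

Take $T=\E u_\x^{\otimes m}$. The average in the lemma equals $\E\ip\theta{TA_{m-1}(\theta)}$. The Poincar\'e inequality gives $\E|\theta|^2\le4D\|\Lambda\|_2^2$. By \eqref{eq:appell}, the average is at most $C\sqrt D\,\|\Lambda\|_{2^m}^m\|T\|_{\HS}$ in absolute value.

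Finally, let $\x'$ be an independent copy of $\x$. By \eqref{eq:linear} and $\E\ip{u_\x}{u_{\x'}}^2=1/D$,
\[
\|T\|_{\HS}^2=\E\ip{u_\x}{u_{\x'}}^m\le(2D^{-\delta})^{(m-2)/2}/D+D^{-\omega(1)}.
\]
The lemma follows since $(m-2)/4\ge m/12$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

By Claim~\ref{clm:examples}, Theorems~\ref{thm:perm} and~\ref{thm:strings} follow from the next statement.

\begin{theorem}\label{thm:general}
Let $(u_x)_{x\in\Omega}$ be a spread sequence of transitive frames in $\R^D$, and let $x_1,\dots,x_N$ be independent uniform elements of $\Omega$. For every fixed $\varepsilon>0$,
\[
\P\big(0\in\conv\{u_{x_1},\dots,u_{x_N}\}\big)\to
\begin{cases}
1&N\ge(2+\varepsilon)D,\\
0&N\le(2-\varepsilon)D.
\end{cases}
\]
\end{theorem}

\subsection{A gradual sample and a convex program}
Fix a constant $\alpha\in[3/2,3]$ and set
\[
K=D^{\delta/1000},\qquad\mu=K^{-5},\qquad\eta=D^{-10}.
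\]
Let $(\gamma_x)_{x\in\Omega}$ be independent exponential variables of mean $1$, and define
\[
\xi_x=\min\Big\{1,\;K\Big(\gamma_x-\log\frac{|\Omega|}{\alpha D}\Big)_+\Big\},\qquad
S=\{x:\xi_x>0\},\qquad S_1=\{x:\xi_x=1\}.
\]
The sets $S_1\subseteq S$ are binomial random subsets of $\Omega$, of expected sizes $e^{-1/K}\alpha D$ and $\alpha D$. Since the property in Theorem~\ref{thm:general} is monotone, it suffices to prove that a.a.s.
\begin{equation}\label{eq:goal}
\begin{aligned}
&0\in\conv\{u_x:x\in S\}&&\text{if }\alpha>2,\\
&0\notin\conv\{u_x:x\in S_1\}&&\text{if }\alpha<2.
\end{aligned}
\end{equation}

Let $\xi^x$ be obtained from $\xi$ by setting the coordinate $x$ to $0$. A superscript $x$ on any function of $\xi$ means that it is evaluated at $\xi^x$. The vector $\xi^x$ is independent of $\xi_x$, and it is distributed as $\xi$ conditioned on the event $x\notin S$, whose probability is $1-o(1)$. Consequently,
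\begin{align}
\E\sum_{x\in S}F(\xi^x,x)&\le2\alpha D\cdot\E F(\xi,\x)&&\text{if }F\ge0,\label{eq:palm1}\\
\E\sum_{x\in S_1}F(\xi^x,x)&=\alpha D\,\big(\E F(\xi,\x)+o(1)\big)&&\text{if }|F|=O(1).\label{eq:palm2}
\end{align}
In particular, if a property holds w.o.p.\ for $(\xi,\x)$, then w.o.p.\ it holds for $(\xi^x,x)$ for all $x\in S$.

We call $\xi$ \emph{regular} if $|S|\le4D$ and
\[
K^{-1}I\preceq\sum_{x\in S_1}u_xu_x^T\preceq\sum_{x\in S}u_xu_x^T\preceq KI.
\]

\begin{lemma}\label{lem:regular}
The vector $\xi$ is regular w.o.p.
\end{lemma}

\begin{proof}
W.o.p.\ $1.3D\le|S_1|\le|S|\le4D$, and the upper bound on the matrices follows from Fact~\ref{fct:chernoff}. For the lower bound we may replace $S_1$ by two batches of $m=\lceil1.1D\rceil$ and $\lceil0.1D\rceil$ independent uniform points. Put $r=K^{-1/2}$ and $b=r^{1/12}$.

Let $v_1,\dots,v_m$ be the vectors of the first batch, and $M_i=\sum_{j\le i}v_jv_j^T$. By the AM--GM inequality for the eigenvalues,
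\begin{equation}\label{eq:det}
\prod_{i=1}^m\left(1+\ip{v_i}{(M_{i-1}+rI)^{-1}v_i}\right)=\frac{\det(M_m+rI)}{r^D}\le(2/r)^D.
\end{equation}
W.o.p.\ each $v_i$ satisfies \eqref{eq:spread} with $B=r(M_{i-1}+rI)^{-1}$. Suppose that $M_m$ has at least $bD$ eigenvalues in $[0,r]$. Then so does every $M_i$, and each of these matrices $B$ has trace at least $bD/2$. Every factor in \eqref{eq:det} is then at least $b/(3r)$. This is impossible, because $(b/(3r))^{1.1}>2/r$ for large $D$. Hence, w.o.p., the projection $P$ onto the eigenspaces of $M_m$ with eigenvalues in $[0,r]$ has rank less than $bD$.

Condition on the first batch, and let $M'$ be the sum of $vv^T$ over the second. By \eqref{eq:spread}, each vector $v$ of this batch satisfies $|Pv|^2\le2b$ w.o.p. Apply Fact~\ref{fct:chernoff}, on the range of $P$, to the matrices $Pvv^TP\cdot\mathbf 1_{|Pv|^2\le2b}$. Their sum has mean at least $0.08P$, so $PM'P\succeq P/25$ w.o.p. The same fact gives $\|M'\|\le\log^2D$ w.o.p.

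Let $f$ be a unit vector and $s=\ip f{(M_m+M')f}$. Then $|f-Pf|\le\sqrt{s/r}$, and
\[
|Pf|/5\le\ip{Pf}{M'Pf}^{1/2}\le\sqrt s+\log D\cdot\sqrt{s/r}.
\]
Therefore $s=\Omega(r/\log^2D)$, which exceeds $1/K$.
\end{proof}

Define the weight function
\[
w(z)=\sqrt{1+z^2}-(1+\mu)z,
\]
and let $L$ satisfy $L'=-w$. Up to scaling, $w$ is a smoothed version of the reciprocal weights of empirical likelihood~\cite{Owen}. It is decreasing, $w(0)=1$, and its zero is $z_*=(2\mu+\mu^2)^{-1/2}\in[K^2,K^3]$. Moreover,
\begin{equation}\label{eq:w}
\mu\le L''\le3,\qquad|L'''|\le1,\qquad|w(z)|\le1+3|z|,\qquad zw(z)\le\tfrac12-\mu z^2-2z_-^2.
\end{equation}
Let $\theta=\theta(\xi)$ be the minimizer of
\[
\Phi(v)=\frac\eta2|v|^2+\sum_x\xi_xL(\ip v{u_x}).
\]
The tiny first term only serves to make $\theta$ well defined for all $\xi$. We write
\[
Z_x=\ip\theta{u_x},\qquad Y_x=\ip{\theta^x}{u_x},\qquad H=\eta I+\sum_x\xi_xL''(Z_x)u_xu_x^T.
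\]
If $\xi$ is regular, then the Hessian of $\Phi$ is at least $K^{-6}I$ everywhere. In particular, $\|H^{-1}\|\le K^6$.

The first-order condition is
\begin{equation}\label{eq:foc}
\sum_x\xi_xw(Z_x)u_x=\eta\theta.
\end{equation}
Taking the inner product with $\theta$ and using \eqref{eq:w}, we obtain
\begin{equation}\label{eq:energy}
\eta|\theta|^2+\sum_x\xi_x\left(\mu Z_x^2+2(Z_x)_-^2\right)\le|S|/2.
\end{equation}
In addition, $\nabla\Phi^x(\theta)=\xi_xw(Z_x)u_x$ and $\nabla\Phi^x(\theta^x)=0$. By convexity, $w(Z_x)(Z_x-Y_x)\ge0$ for $x\in S$. In other words,
\begin{equation}\label{eq:between}
Z_x\text{ lies between }Y_x\text{ and }z_*\quad\text{for every }x\in S.
\end{equation}

\subsection{The minimizer has Gaussian projections}
The law of $\theta$ is invariant under the group of the frame. Hence all the variables $Z_x$ have the same law, and we denote by $Z$ a variable with this law. It follows that $\ip{\E\theta}{u_x}$ does not depend on $x$. Since the $u_x$ span $\R^D$ and have mean zero, $\E\theta=0$. Put
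\[
\sigma^2=\E Z^2=\E|\theta|^2/D.
\]
By \eqref{eq:energy}, we have $|\theta|^2\le2DK^6$ if $\xi$ is regular, and $|\theta|^2\le D^{10}|S|$ always. By Lemma~\ref{lem:regular}, $\sigma\le2K^3$.

\begin{lemma}\label{lem:gauss}
For every fixed $m\ge3$ we have $\kappa_m(Z)\to0$. Moreover, w.o.p.,
\begin{equation}\label{eq:maxY}
\max_{x\in S}|Y_x|\le K(\sigma+1)\le3K^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\max_{x\in S}|w(Z_x)|$, and let $\Lambda$ be the operator norm of the derivative of $\theta$ in $\gamma$. Below, each exponent $p$ is fixed and $D$ is large in terms of it. Since $W\le1+3|\theta|$, we have the crude bound $\|W\|_p\le D^6$.

Differentiating \eqref{eq:foc} gives, almost everywhere,
\[
\frac{\partial\theta}{\partial\gamma_x}=\frac{\partial\xi_x}{\partial\gamma_x}\,w(Z_x)H^{-1}u_x.
\]
The first factor is at most $K$, and it vanishes outside $S$. Thus $\Lambda\le K^8W$ if $\xi$ is regular, and $\Lambda\le\eta^{-1}K|S|^{1/2}W$ always. By Lemma~\ref{lem:regular},
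\begin{equation}\label{eq:Lambda}
\|\Lambda\|_p\le K^8\|W\|_p+1.
\end{equation}

Express the moments of $Z$ through its cumulants and apply Lemma~\ref{lem:cumulants}, noting that $D^{-\delta/12}\le K^{-83}$. For every even $p$ we obtain an even $p'\ge p$ such that
\[
\|Z\|_p\le C_p\left(\sigma+K^{-83}\|\Lambda\|_{p'}\right).
\]
On the other hand, \eqref{eq:w}, \eqref{eq:between} and \eqref{eq:palm1} give
\[
\|W\|_p\le1+3z_*+3\Big(\E\sum_{x\in S}|Y_x|^p\Big)^{1/p}\le4K^3+3(6D)^{1/p}\|Z\|_p.
\]
If $p\ge2000/\delta$ then $D^{1/p}\le\sqrt K$, and the last three displays combine to
\[
\|W\|_p\le K^4+K^{-70}\|W\|_{p'}.
\]
Iterate this inequality $\lceil100/\delta\rceil$ times, and then use the crude bound. We find that $\|W\|_p\le2K^4$ for every fixed $p$.

By \eqref{eq:Lambda}, $\|\Lambda\|_p\le K^{13}$, so Lemma~\ref{lem:cumulants} gives $\kappa_m(Z)=O(K^{-70m})$. It follows that $\|Z\|_p\le C_p(\sigma+1)$ for every $p$. Markov's inequality and \eqref{eq:palm1} now yield \eqref{eq:maxY}.
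\end{proof}

It suffices to prove \eqref{eq:goal} along subsequences on which $\sigma$ has a limit in $[0,\infty]$, and we assume from now on that it does. If the limit is positive, then $Z/\sigma$ converges in law to a standard Gaussian by Lemma~\ref{lem:gauss}. We need the resulting symmetry to hold for a typical fixed sample.

\begin{lemma}\label{lem:symmetric}
Let $\phi_c(z)=z/\sqrt{z^2+c}$. Then $\sup_{c\ge1}|\E_\x\phi_c(Z_\x)|\to0$ in probability.
\end{lemma}

\begin{proof}
If $\sigma\to0$, this follows from $|\phi_c(z)|\le|z|$. Otherwise, let $\psi$ be a bounded Lipschitz function. Since $\E u_\x u_\x^T=I/D$, the average $\E_\x\psi(Z_\x/\sigma)$ is an $O(D^{-1/2})$-Lipschitz function of $\theta$. By the Poincar\'e inequality, its variance is $O(\|\Lambda\|_2^2/D)=O(K^{26}/D)=o(1)$.

Hence the conditional law of $Z_\x/\sigma$ given $\xi$ converges weakly, in probability, to the standard Gaussian law. As this law is continuous, the convergence also holds in the Kolmogorov distance. The lemma follows because each $\phi_c$ is odd, monotone and bounded by $1$.
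\end{proof}

\subsection{Counting dimensions}
The \emph{leverage} of $x$ is $\ell_x=\xi_xL''(Z_x)\ip{u_x}{H^{-1}u_x}\in[0,1]$. If $\xi$ is regular, then
\begin{equation}\label{eq:count}
\sum_{x\in S}\ell_x=D-\eta\tr H^{-1}=D-o(1).
\end{equation}
We compute the leverages in terms of the single parameter $g=\tr H^{-1}/D$.

For $s\ge0$, let $\Psi_s$ be the inverse of the increasing function $z\mapsto z-sw(z)$. Note that $\Psi_s(y)$ lies between $y$ and $z_*$, and that
\begin{equation}\label{eq:Psi1}
\Psi_s(-s)=0,\qquad\Psi_s'(y)=\frac1{1+sL''(\Psi_s(y))}\in\Big[\frac1{1+3s},1\Big].
\end{equation}
Put $a=1+(1+\mu)s$ and $c=a^2-s^2\ge\max(1,2s)$. Solving a quadratic equation gives $\Psi_s(y)=(ay+s\sqrt{y^2+c})/c$. Therefore,
\begin{equation}\label{eq:Psi2}
\Psi_s'(y)=\beta(s)+\frac sc\,\phi_c(y),\qquad\text{where}\quad
\beta(s)=\frac12\left(\frac1{1+\mu s}+\frac1{1+(2+\mu)s}\right).
\end{equation}
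So $\Psi_s'$ is a constant plus an odd function. This is the reason for our choice of $w$.

\begin{lemma}\label{lem:loo}
W.o.p., the following hold for all $x\in S_1$, each up to an error of $O(K^{-100})$:
\[
g^x=g,\qquad Z_x=\Psi_{g^x}(Y_x),\qquad\ell_x=1-\Psi_{g^x}'(Y_x).
\]
\end{lemma}

\begin{proof}
For $x\in S_1$, write $G=(H^x)^{-1}$ and $s=\ip{u_x}{Gu_x}$. We use Lemma~\ref{lem:regular}, \eqref{eq:spread} and \eqref{eq:linear}, together with the remark after \eqref{eq:palm2}. They show that w.o.p., for all $x\in S_1$, both $\xi$ and $\xi^x$ are regular and
\[
|s-g^x|\le K^{-994},\qquad\max_{y\in S\setminus\{x\}}|\ip{u_y}{Gu_x}|\le2K^{-494}.
\]
Assume this and \eqref{eq:maxY}. Put
\[
\zeta=\Psi_s(Y_x),\qquad\Delta=w(\zeta)Gu_x,\qquad\tilde\theta=\theta^x+\Delta.
\]
Then $\ip{\tilde\theta}{u_x}=Y_x+sw(\zeta)=\zeta$ and $|w(\zeta)|\le K^5$. The numbers $\Delta_y=\ip\Delta{u_y}$, for $y\in S\setminus\{x\}$, satisfy $\max|\Delta_y|\le K^{-488}$ and $\sum\Delta_y^2\le K|\Delta|^2\le K^{23}$. By Taylor's theorem,
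\[
\nabla\Phi(\tilde\theta)=\nabla\Phi^x(\tilde\theta)-w(\zeta)u_x
=H^x\Delta-w(\zeta)u_x+\sum_{y\ne x}\xi_yr_yu_y,\qquad|r_y|\le\Delta_y^2.
\]
The first two terms cancel, so $|\nabla\Phi(\tilde\theta)|\le\sqrt K\cdot K^{-488}K^{23/2}\le K^{-470}$. Strong convexity gives $|\theta-\tilde\theta|\le K^{-464}$.

Consequently, $|Z_x-\zeta|$ and all the differences $|Z_y-Z_y^x|$, for $y\in S\setminus\{x\}$, are at most $K^{-460}$. Let $\tilde H=H^x+L''(\zeta)u_xu_x^T$. Since $|L'''|\le1$, we have $\|H-\tilde H\|\le K^{-459}$, and hence $\|H^{-1}-\tilde H^{-1}\|\le K^{-447}$. The Sherman--Morrison formula gives
\[
L''(\zeta)\ip{u_x}{\tilde H^{-1}u_x}=\frac{sL''(\zeta)}{1+sL''(\zeta)}=1-\Psi_s'(Y_x),\qquad
|\tr\tilde H^{-1}-\tr G|\le K^6.
\]
This proves the three estimates, with $s$ in place of $g^x$ in the last two.

Finally, $s,g^x\in[0,K^6]$. On this interval, the derivatives of $\Psi_s(Y_x)$ and $\Psi_s'(Y_x)$ in $s$ are at most $K^5$ and $3+K^{11}$ in absolute value. So we may replace $s$ by $g^x$.
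\end{proof}

\begin{lemma}\label{lem:g}
We have $\beta(g)\to1-1/\alpha$ in probability.
\end{lemma}

\begin{proof}
The function $\rho(s)=\alpha(1-\beta(s))-1$ is bounded and Lipschitz on $[0,\infty)$, uniformly in $D$. Multiply \eqref{eq:count} by $\rho(g)/D$ and take expectations. The points of $S\setminus S_1$ contribute $o(1)$. By Lemma~\ref{lem:loo} and \eqref{eq:palm2},
\begin{align*}
\E\rho(g)&=\frac1D\,\E\sum_{x\in S_1}\rho(g^x)\left(1-\Psi_{g^x}'(Y_x)\right)+o(1)\\
&=\alpha\,\E\left[\rho(g)\left(1-\E_\x\Psi_g'(Z_\x)\right)\right]+o(1).
\end{align*}
By \eqref{eq:Psi2} and Lemma~\ref{lem:symmetric}, the last expression is $\E[\rho(g)(\rho(g)+1)]+o(1)$. Hence $\E\rho(g)^2\to0$.
\end{proof}

\subsection{The two sides of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We verify \eqref{eq:goal}.

Suppose first that $\alpha<2$, so that $1-1/\alpha<1/2$. We have $\beta(g)\ge1/(2+2\mu g)$. Lemma~\ref{lem:g} therefore implies that a.a.s.\ $g\ge c_0/\mu=c_0K^5$ for a constant $c_0>0$. By Lemma~\ref{lem:loo}, \eqref{eq:Psi1} and \eqref{eq:maxY}, a.a.s.\ every $x\in S_1$ satisfies
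\[
\ip\theta{u_x}=Z_x\ge\frac{g^x-3K^4}{1+3g^x}-o(1)=\frac13-o(1).
\]
Thus $\theta$ strictly separates $\{u_x:x\in S_1\}$ from the origin.

Now suppose that $\alpha>2$, so that $1-1/\alpha>1/2$. We have $\beta(g)\le1/2+1/(2+4g)$. By Lemmas~\ref{lem:g} and~\ref{lem:loo}, there is a constant $C$ such that a.a.s.\ $g^x\le C$ for all $x\in S_1$.

\begin{claim}
The sequence $\sigma$ is bounded.
\end{claim}

\begin{proof}
Otherwise $\sigma\to\infty$, and $Z/\sigma$ is asymptotically standard Gaussian. By \eqref{eq:palm2}, the expected number of $x\in S_1$ with $Y_x\le-\sigma$ is then at least $0.3D$. Since $|S|\le4D$ w.o.p., there are at least $0.1D$ such points with probability bounded away from $0$. By Lemma~\ref{lem:loo} and \eqref{eq:Psi1}, a.a.s.\ each of them satisfies
\[
(Z_x)_-\ge\frac{\sigma-C}{1+3C}-o(1)\to\infty.
\]
This contradicts \eqref{eq:energy}, which gives $\sum_{x\in S_1}(Z_x)_-^2\le D$ for regular $\xi$.
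\end{proof}

By the claim and \eqref{eq:maxY}, a.a.s.\ $|Y_x|=O(K)$ for all $x\in S$. In particular $Y_x<z_*$, so \eqref{eq:between} shows that $w(Z_x)\ge0$ on $S$. For $x\in S_1$, Lemma~\ref{lem:loo} and \eqref{eq:Psi1} give $Z_x\le|Y_x|+C+o(1)=O(K)$. The function $w$ is decreasing, and $w(z)\ge1/(3z)-\mu z$ for $z\ge1$. It follows that $w(Z_x)\ge K^{-2}$ on $S_1$.

It remains to remove the term $\eta\theta$ from \eqref{eq:foc}. Let $M=\sum_{x\in S_1}u_xu_x^T$, and define
\[
p_x=\xi_xw(Z_x)-\mathbf 1_{x\in S_1}\cdot\eta\ip{M^{-1}\theta}{u_x}\qquad(x\in S).
\]
By \eqref{eq:foc}, $\sum_{x\in S}p_xu_x=0$. For regular $\xi$, the subtracted term is at most $\eta K|\theta|\le D^{-9}$ in absolute value. Hence all the $p_x$ are non-negative, and they are positive on $S_1$. After normalization they express the origin as a convex combination of $\{u_x:x\in S\}$.
\end{proof}

\section{Discussion and open problems}\label{sec:open}
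\begin{enumerate}
\item In Wendel's theorem the transition has a Gaussian profile in a window of width $\Theta(\sqrt D)$. We only locate the threshold up to $o(D)$. Does the same profile hold for permutations and strings, possibly after a shift of lower order?

\item We assumed that $t$ is fixed. For $t=n$, all the points of $\Omega$ are needed, and the threshold is of order $D\log D$. How fast can $t$ grow while the threshold remains $(2+o(1))D$?

\item Theorem~\ref{thm:general} requires a polynomially small error in \eqref{eq:spread}. The regular simplex shows that some assumption of this kind is necessary. Does an error of $o(1/\log D)$ suffice?

\item We used the finiteness of $\Omega$ to construct the gradual sample. It is natural to expect the threshold $2D$ also for weighted spherical and unitary designs of fixed strength in growing dimension.
\end{enumerate}

\end{document}
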